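\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\title[K-polystability of Casagrande--Druel varieties]
{On the K-polystability conjecture for Casagrande--Druel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

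\begin{document}

\begin{abstract}
Cheltsov, Duarte Guerreiro, Fujita, Krylov and Martinez-Garcia conjectured that the
$n$-dimensional Casagrande--Druel variety of a Fano double cover $B\to V$ is K-polystable
whenever $B$ and $V$ are. We disprove this for every $n\geqslant 5$, and we give smooth
counterexamples for every $n\geqslant 14$. We then show that the conclusion does hold if $B$ is
K-polystable and $V$ is K-semistable along a natural segment of polarizations. This proves the
conjecture for $n\leqslant 3$, for homogeneous $V$, and for branch divisors proportional
to $-K_V$, with singularities allowed.
\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}
\label{section:intro}

Fix a Fano variety $V$ of dimension $n-1$ with Kawamata log terminal (klt) singularities,
a line bundle $L$ on $V$ with $-(K_V+L)$ ample, and a non-zero effective divisor $R\in|2L|$.
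These data give two varieties. The first is the double cover $B\to V$ branched over $R$.
To get the second, take the $\PP^1$-bundle $\pi\colon\PP(\OO_V\oplus\OO_V(L))\to V$ and a section
$S^+$ with normal bundle $L$, and blow up $S^+\cap\pi^*(R)$. The result is an $n$-dimensional
Fano variety $X$ with a conic bundle $\theta\colon X\to V$.

The construction goes back to \cite{CD}. In \cite{CDFKM}, Cheltsov, Duarte Guerreiro, Fujita,
Krylov and Martinez-Garcia called $X$ a \emph{Casagrande--Druel variety}, and they posed

\begin{conjecture}[{\cite[Conjecture 1.16]{CDFKM}}]
\label{conjecture:main}
The variety $X$ is K-polystable provided that both $V$ and $B$ are K-polystable.
\end{conjecture}

They verified it for smoothable threefolds, and for $V=\PP^{n-1}$ with $R$ smooth of degree $2r$,
where $n>r>\frac n2>1$. Mallory \cite{Mallory} proved it when $V$ and $R$ are smooth and $L$ is
proportional to $-K_V$. As he notes, this case can also be deduced from a criterion of
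Wang~\cite{Wang}. In this paper, we show that the conjecture is false.

\begin{theorem}
\label{theorem:toric}
For every $n\geqslant 5$, there is a triple $(V,L,R)$, with $V$ toric and $R$ torus-invariant,
such that $V$ and $B$ are K-polystable, but $X$ is not K-semistable.
\end{theorem}

It remains false for smooth varieties, even if $L$ is required to be very ample:

\begin{theorem}
\label{theorem:smooth}
For every $n\geqslant 14$, there is a triple $(V,L,R)$ such that $V$, $B$ and $X$ are smooth,
$V$ and $B$ are K-polystable, but $X$ is not K-semistable.
\end{theorem}

\begin{theorem}
\label{theorem:ample}
For every sufficiently large $n$, there are a smooth K-polystable toric Fano variety $V$
of dimension $n-1$ and a very ample line bundle $L$, with $-(K_V+L)$ ample, that have the following
property. For every smooth $R\in|2L|$, the variety $B$ is K-polystable, but $X$ is not K-semistable.
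\end{theorem}

What the conjecture misses is that the stability of $X$ involves all the ample classes
$$
D_t=-K_V-tL,\qquad t\in[0,1].
$$
Once these are taken into account, it becomes true:

\begin{theorem}
\label{theorem:positive}
Suppose that $B$ is K-polystable, and that the polarized variety $(V,D_t)$ is K-semistable
for every rational $t\in(0,1)$. Then $X$ is K-polystable.
\end{theorem}

\begin{corollary}
\label{corollary:cases}
Conjecture~\ref{conjecture:main} holds in each of the following cases:
\begin{enumerate}
\item $L$ is proportional to $-K_V$;
\item $V$ is a rational homogeneous space, or a product of smooth Fano varieties of Picard rank one;
\item $n\leqslant 3$.
\end{enumerate}
Here $R$ may be singular, and so may $V$ in \textup{(1)} and \textup{(3)}.
\end{corollary}

\begin{remark}
Thus, Conjecture~\ref{conjecture:main} is settled in every dimension except $n=4$, which we leave
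open. We also do not know whether smooth counterexamples exist for $4\leqslant n\leqslant 13$.
\end{remark}

All these results rest on an exact criterion. For a divisorial valuation $v$ on $V$, set
$$
\beta_t(v)=A_V(v)-\frac t2\,v(R)-S(D_t;v),\qquad
\overline{\beta}(v)=\frac{\int_0^1\beta_t(v)\vol(D_t)\,dt}{\int_0^1\vol(D_t)\,dt},
$$
where the notation is recalled in Section~\ref{section:preliminaries}.
So $\beta_t$ is the $\beta$-invariant of the pair $(V,\frac t2R)$.

\begin{theorem}
\label{theorem:criterion}
The variety $X$ is klt, and
\begin{center}
$X$ is K-semistable $\iff$ $\overline{\beta}(v)\geqslant 0$ for every divisorial valuation $v$ on $V$.
\end{center}
It is K-polystable if and only if, in addition, every $v$ with $\overline{\beta}(v)=0$ is of product
type for $(V,R)$. In both assertions, it suffices to test the valuations that are $D_t$-dreamy for all
rational $t\in(0,1)$.
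\end{theorem}

This is a reduction to a torus quotient of the same kind as in \cite{Mallory,Wang}.
If $-K_V\sim_{\QQ}aL$, then $\beta_t(v)$ is affine in $t$, and $\vol(D_t)$ is proportional to
$(a-t)^{n-1}$. Computing the mean of $t$ for this weight, we obtain

\begin{corollary}
\label{corollary:proportional}
Suppose that $-K_V\sim_{\QQ}aL$. Set
$$
\lambda=\frac{a^{n+1}-(a+n)(a-1)^n}{2(n+1)(a^n-(a-1)^n)}.
$$
Then $X$ is K-polystable (respectively, K-semistable) if and only if $(V,\lambda R)$ is.
\end{corollary}

For smooth $V$ and $R$, this is the main theorem of \cite{Mallory}. The assertion on semistability
was announced in \cite[Theorem 1.17]{CDFKM}, where it is attributed to Mallory.

\begin{example}
Let $V=\PP^2$ and $R=2C$, where $C$ is a smooth conic. Then $\beta_t(\ord_C)=\frac{3-4t}{6}$,
and the mean of $t$ is $\frac{9}{26}$. So $\overline{\beta}(\ord_C)=\frac{7}{26}$, which agrees with
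the computation on the threefold $X$ in \cite[Section 5]{CDFKM}.
\end{example}

Here is the idea of the remaining proofs. The hypotheses of Conjecture~\ref{conjecture:main} control
$\beta_0$ and $\beta_1$. In the proportional case, this controls every $\beta_t$ by the usual
interpolation \cite[Proposition 2.13]{ADL}. In general, $\beta_t$ is not affine in $t$; this is also the
source of the irrational wall found in \cite{DJKQ}. For Theorems~\ref{theorem:toric}
and~\ref{theorem:smooth}, we produce a divisor for which $\beta_t$ vanishes at $t=0$ and $t=1$ and is
negative in between. For Theorem~\ref{theorem:positive}, we observe that the derivative of
$\beta_t/t$ is a negative multiple of the Dervan--Legendre invariant \cite{DL} of $(V,D_t)$.

The paper is arranged as follows. Section~\ref{section:preliminaries} collects the results we use.
In Section~\ref{section:criteria}, we prove Theorems~\ref{theorem:criterion} and \ref{theorem:positive}
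and Corollary~\ref{corollary:cases}. The three counterexamples are constructed in
Sections~\ref{section:toric}, \ref{section:smooth} and \ref{section:ample}.

\section{Preliminaries}
\label{section:preliminaries}

Let $Z$ be a normal projective variety. A \emph{divisorial valuation} on $Z$ is a valuation
$v=c\cdot\ord_E$, where $E$ is a prime divisor over $Z$ and $c\in\QQ_{>0}$. For an ample class $D$, set
$$
S(D;v)=\frac{c}{\vol(D)}\int_0^\infty\vol(D-uE)\,du.
$$
As a function of $D$, this is homogeneous of degree one, and it is of class $C^1$ on the ample cone
\cite[Theorem A]{BoJ}. We write $A_{Z,\Delta}(v)$ for the log discrepancy. If $(Z,\Delta)$ is a log
Fano pair, we set
$$
\beta_{Z,\Delta}(v)=A_{Z,\Delta}(v)-S(-K_Z-\Delta;v).
$$
For the trivial valuation, all these numbers are zero.

If $D$ is an ample $\QQ$-divisor, then $v$ is \emph{$D$-dreamy} if the algebra
$\bigoplus_{k,j\geqslant 0}H^0(krD-jE)$ is finitely generated for sufficiently divisible $r$.
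A one-parameter subgroup $\lambda\colon\Gm\to\Aut(Z)$ defines a valuation by
$\wt_\lambda(g)=\ord_{s=0}g(\lambda(s)z)$, where $z\in Z$ is general. We say that $v$ is of
\emph{product type} for $(Z,\Delta)$ if it is a positive multiple of $\wt_\lambda$ for some $\lambda$
that preserves $\Delta$.

\begin{theorem}[{\cite{Fujita,Li}, \cite[Theorem 4.1]{BX}, \cite[Theorems 1.1 and 1.2]{Zhuang}}]
\label{theorem:valuative}
Let a reductive group $G$ act on a log Fano pair $(Z,\Delta)$. The pair is K-semistable if and only if
$\beta_{Z,\Delta}(v)\geqslant 0$ for every $G$-invariant divisorial valuation $v$. It is K-polystable if
and only if, in addition, equality holds only for $v$ of product type. In both assertions, it suffices to
test the $G$-invariant valuations that are $(-K_Z-\Delta)$-dreamy.
\end{theorem}

\begin{theorem}
\label{theorem:standard}
The following assertions hold for log Fano pairs.
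\begin{enumerate}
\item If $\sigma\colon Z\to\overline{Z}$ is a finite Galois cover and
$K_Z+\Delta=\sigma^*(K_{\overline{Z}}+\overline{\Delta})$, then $(Z,\Delta)$ is K-polystable if and only if
$(\overline{Z},\overline{\Delta})$ is \cite{LiuZhu}.
\item A product is K-semistable, K-polystable or K-stable if and only if all its factors have the same
property \cite{ZhuangProduct}.
\item K-stability is an open condition in $\QQ$-Gorenstein families \cite{BL,LXZ}.
\end{enumerate}
\end{theorem}

In particular, $B$ is a K-polystable Fano variety if and only if $(V,\frac12R)$ is a K-polystable log
Fano pair.

\begin{theorem}[{\cite{BB,Berman}, \cite[Section 7]{BlJ}}]
\label{theorem:toric-facts}
Let $Z$ be a toric Fano variety with invariant prime divisors $F_i$ and primitive ray generators $u_i$.
Let $D=\sum c_iF_i$ be ample, and let $b$ be the barycenter of its polytope
$\{x\mid\langle x,u_i\rangle\geqslant-c_i\text{ for all }i\}$. Then
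$$
S(D;\ord_{F_i})=\langle b,u_i\rangle+c_i,\qquad
\inf_v\frac{A_Z(v)}{S(D;v)}=\min_i\frac{1}{S(D;\ord_{F_i})}.
$$
If $0<c_i\leqslant 1$ for all $i$, then the log Fano pair $(Z,\sum(1-c_i)F_i)$ is K-polystable if and only
if $b=0$.
\end{theorem}

We state the next result in the form given in \cite{BoJ}.

\begin{theorem}[{\cite[Theorem 3.1]{DL}}]
\label{theorem:DL}
Suppose that $K_Z$ is $\QQ$-Cartier and the polarized variety $(Z,D)$ is K-semistable.
Then every $D$-dreamy divisorial valuation $v$ satisfies
$$
A_Z(v)+\frac{d}{d\epsilon}\Big|_{\epsilon=0}S(D+\epsilon K_Z;v)\geqslant 0.
$$
\end{theorem}

In Section~\ref{section:smooth}, we will also need

\begin{lemma}
\label{lemma:concave}
Let $Z=Z_1\times\cdots\times Z_r$ be a product of smooth projective varieties, let $H_i$ be an ample
divisor on $Z_i$, and let $v$ be a divisorial valuation on $Z$. Then the function
$a\mapsto S(\sum a_iH_i;v)$ is concave on $\RR_{>0}^r$.
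\end{lemma}

\begin{proof}
By homogeneity and continuity, it is enough to prove superadditivity on $\QQ_{>0}^r$.
Choose ordered local coordinates at a point of each $Z_i$, and let $\Omega_i$ be the Okounkov body of
$H_i$. Concatenate them to get ordered coordinates on $Z$. By the K\"unneth formula, the Okounkov body of
$D(a)=\sum a_iH_i$ is $\prod a_i\Omega_i$.

Let $\Omega^u(a)$ be the Okounkov body of the graded linear series formed by the sections
$s\in H^0(kD(a))$ with $v(s)\geqslant ku$. Set $G_a(p)=\sup\{u\mid p\in\Omega^u(a)\}$.
Then $S(D(a);v)$ is the mean value of $G_a$ on $\prod a_i\Omega_i$, see \cite{BC} and
\cite[Section 2]{BlJ}. Multiplication of sections gives
$$
G_{a+a'}(p+p')\geqslant G_a(p)+G_{a'}(p').
$$
Take $p=(a_ip_i)_i$ and $p'=(a'_ip_i)_i$, and average over $(p_i)_i\in\prod\Omega_i$.
\end{proof}

\section{K-polystability criteria}
\label{section:criteria}

\subsection{Invariant valuations on conic bundles}
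We begin in a slightly more general setting, which also covers the $\PP^1$-bundle used in
Section~\ref{section:smooth}. Let $(Z,\Delta)$ be a log Fano pair with $\Delta$ a $\QQ$-Cartier divisor,
and set $D=-(K_Z+\Delta)$. Let $L_1$ and $L_2$ be line bundles such that $D-L_1$ and $D-L_2$ are ample,
and let $f$ be a non-zero section of $L_1+L_2$, possibly without zeros. Set
$$
U=\PP\big(\OO_Z\oplus\OO_Z(-L_1)\oplus\OO_Z(-L_2)\big),
$$
let $\xi$ be the tautological class, and let $u_0$, $u_1$, $u_2$ be the natural sections of
$\xi$, $\xi+L_1$, $\xi+L_2$. Consider the conic bundle
$$
\theta\colon W=\big\{u_1u_2=fu_0^2\big\}\longrightarrow Z.
$$
The variety $W$ is normal, and $W=X$ if $Z=V$, $L_1=L_2=L$ and $R=\{f=0\}$, see
\cite[Remark 2.2 and Proposition 2.3]{CDFKM}. The divisor $\Sigma=\{u_0=0\}\subset W$ is a union of two
disjoint sections. By adjunction,
$$
-(K_W+\theta^*\Delta)\sim_{\QQ}\Sigma+\theta^*D.
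$$
This divisor is ample, being the restriction of the ample divisor $\xi+D$ on $U$.

The group $\Gamma=\Gm$ acts on $W$ by $(u_0:u_1:u_2)\mapsto(u_0:su_1:s^{-1}u_2)$.
Let $w$ be a $\Gamma$-invariant divisorial valuation on $W$. Its restriction $v$ to $\CC(Z)$ is
divisorial or trivial. Trivialize $L_1$ and $L_2$ near the generic point of the center of $v$, and set
$z_i=u_i/u_0$ and $b_i=w(z_i)$. Then $b_1+b_2=v(f)$ and $\CC(W)=\CC(Z)(z_1)$. Invariance gives
\begin{equation}
\label{equation:gauss}
w\Big(\sum_j g_jz_1^j\Big)=\min_j\big(v(g_j)+jb_1\big)\qquad\text{for } g_j\in\CC(Z).
\end{equation}
Conversely, if $v$ is divisorial and $b_1\in\QQ$, then \eqref{equation:gauss} defines a
$\Gamma$-invariant divisorial valuation.

\begin{lemma}
\label{lemma:beta}
The pair $(W,\theta^*\Delta)$ is log Fano, and
$$
\beta_{W,\theta^*\Delta}(w)=A_{Z,\Delta}(v)-
\frac{\sum_{i=1}^2\int_0^1\big(S(D-tL_i;v)+tb_i\big)\vol(D-tL_i)\,dt}
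{\sum_{i=1}^2\int_0^1\vol(D-tL_i)\,dt}.
$$
\end{lemma}

\begin{proof}
Over the trivializing open set, the form $dz_1/z_1$ generates $\omega_{W/Z}(\Sigma)$. So, over this set,
$(W,\Sigma+\theta^*\Delta)$ is crepant birational to $(Z,\Delta)\times(\PP^1,\{0\}+\{\infty\})$.
Write $v=c\cdot\ord_E$, where $E$ is a prime divisor on a resolution $Z'$ of $Z$ and $c\geqslant 0$.
By \eqref{equation:gauss}, the valuation $w$ is monomial on $Z'\times\PP^1$, with weight $c$ along
$E\times\PP^1$ and weight $|b_1|$ along $Z'\times\{0\}$ or $Z'\times\{\infty\}$. The last two divisors
have log discrepancy zero. Hence
\begin{equation}
\label{equation:discrepancy}
A_{W,\theta^*\Delta}(w)=A_{Z,\Delta}(v)+w(\Sigma).
\end{equation}
This is positive, because $w(\Sigma)>0$ when $v$ is trivial. Applying this to the divisors on a
$\Gamma$-equivariant log resolution, we see that $(W,\theta^*\Delta)$ is klt.

For sufficiently divisible $k$, the weight decomposition of $H^0(W,k(\Sigma+\theta^*D))$ is
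\begin{equation}
\label{equation:weights}
H^0(Z,kD)\,u_0^k\ \oplus\ \bigoplus_{i=1}^2\bigoplus_{j=1}^kH^0(Z,kD-jL_i)\,u_0^{k-j}u_i^j.
\end{equation}
The filtration defined by $w$ is the direct sum of its restrictions to these summands, and
\begin{equation}
\label{equation:orders}
w\big(s\,u_0^{k-j}u_i^j\big)=v(s)+kw(\Sigma)+jb_i.
\end{equation}
Set $m=\dim Z$. If $k\to\infty$ and $j/k\to t$, then, by continuity of the volume,
$$
\frac{m!}{k^m}\,h^0\big(Z',kD-jL_i-\lceil ku\rceil E\big)\longrightarrow\vol(D-tL_i-uE)
$$
for every $u\geqslant 0$. The left hand side is uniformly bounded, and it vanishes for $u$ larger than a
constant. Now $S(\Sigma+\theta^*D;w)$ is the limit of the mean value of $w/k$ on a basis of
\eqref{equation:weights} compatible with the filtration. By \eqref{equation:orders} and dominated
convergence, it equals $w(\Sigma)$ plus the fraction in the statement. It remains to subtract this from
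\eqref{equation:discrepancy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Take $Z=V$, $\Delta=0$ and $L_1=L_2=L$, so that $W=X$. Then $X$ is klt by Lemma~\ref{lemma:beta}.
Let $G\cong\Gm\rtimes\mumu_2$ be the group generated by $\Gamma$ and the involution that swaps $u_1$
and $u_2$. A $\Gamma$-invariant valuation is $G$-invariant exactly when $b_1=b_2=\frac12v(R)$.
This gives a bijection $v\mapsto\widehat{v}$ between the divisorial valuations on $V$ and the
$G$-invariant divisorial valuations on $X$. By Lemma~\ref{lemma:beta}, we have
$$
\beta_X(\widehat{v})=\overline{\beta}(v).
$$
In view of Theorem~\ref{theorem:valuative}, it remains to prove two claims.

First, we claim that $\widehat{v}$ is of product type for $X$ if and only if $v$ is of product type for
$(V,R)$. Suppose that $\widehat{v}$ is a multiple of $\wt_\lambda$. Since $\theta_*\OO_X=\OO_V$, the
action $\lambda$ descends to $V$ by Blanchard's lemma \cite[Proposition 4.2.1]{BSU}. The induced action
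preserves the locus of singular fibers, which is the support of $R$. As $\Gm$ is connected, it preserves
$R$. Its valuation is the restriction of $\wt_\lambda$, so $v$ is of product type.

Conversely, suppose that $v$ is a multiple of $\wt_\lambda$, where $\lambda$ preserves $R$. Linearize $L$.
Then $f$ is an eigenvector. After replacing $\lambda$ by $\lambda^2$ and twisting the linearization by a
character, we may assume that $f$ is invariant. Then $\lambda$ lifts to an action on $X$ that commutes
with $G$. The valuation of the lift is $G$-invariant and restricts to $\wt_\lambda$, so it is a multiple
of $\widehat{v}$.

Second, we claim that $v$ is $D_t$-dreamy for every rational $t\in(0,1)$ if $\widehat{v}$ is
$(-K_X)$-dreamy. Indeed, the Rees algebra of $\widehat{v}$ is then finitely generated, and it is graded by
the degree $k$ and by the $\Gamma$-weight. Its part of weight $tk$ is the ring of invariants of a
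one-dimensional torus, so it is finitely generated too. By \eqref{equation:weights} and
\eqref{equation:orders}, this part is, up to regrading and passing to Veronese subalgebras, the Rees
algebra of $v$ with respect to $D_t$.
\end{proof}

\subsection{Interpolation}
The following lemma replaces the linearity of $\beta_t$.

\begin{lemma}
\label{lemma:derivative}
For every divisorial valuation $v$ on $V$ and every $t\in(0,1]$, one has
$$
\frac{d}{dt}\Big(\frac{\beta_t(v)}{t}\Big)=
-\frac{1}{t^2}\Big(A_V(v)+\frac{d}{d\epsilon}\Big|_{\epsilon=0}S(D_t+\epsilon K_V;v)\Big).
$$
\end{lemma}

\begin{proof}
Set $s=1/t$. By homogeneity,
$$
\frac{\beta_t(v)}{t}=sA_V(v)-\frac12v(R)-S(-sK_V-L;v).
$$
Differentiate in $s$. The differential of $S(\,\cdot\,;v)$ is homogeneous of degree zero, so it is the same
at $-sK_V-L=sD_t$ and at $D_t$. Since $ds/dt=-1/t^2$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:positive}]
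Let $v$ be a divisorial valuation that is $D_t$-dreamy for all rational $t\in(0,1)$.
By Theorem~\ref{theorem:DL} and Lemma~\ref{lemma:derivative}, the derivative of $\beta_t(v)/t$ is
non-positive at rational points of $(0,1)$. It is continuous, so it is non-positive on the whole interval.
Since $(V,\frac12R)$ is K-polystable, we get
$$
\beta_t(v)\geqslant t\beta_1(v)\geqslant 0\qquad\text{for all } t\in(0,1].
$$
Thus $\overline{\beta}(v)\geqslant 0$. If equality holds, then $\beta_1(v)=0$, so $v$ is of product type for
$(V,R)$. Now apply Theorem~\ref{theorem:criterion}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{corollary:cases}]
Suppose that $V$ and $B$ are K-polystable. In case (1), every $D_t$ is a multiple of $-K_V$, so
Theorem~\ref{theorem:positive} applies. In case (2), every K\"ahler class on $V$ contains a metric of
constant scalar curvature, namely a homogeneous metric or a product of K\"ahler--Einstein metrics.
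Then $(V,D_t)$ is K-semistable by \cite{Donaldson}, and Theorem~\ref{theorem:positive} applies again.

In case (3), we may assume by (1) that $V$ is a surface of Picard rank at least two. Since $R\ne0$, the
divisor $L$ is positive on some extremal ray of $\overline{\mathrm{NE}}(V)$. Let $C$ be any irreducible
curve in this ray. Then $C^2\leqslant0$. Since $L$ is Cartier, we also have
$$
-K_V\cdot C>L\cdot C\geqslant 1.
$$
Let $\widetilde{C}$ be the proper transform of $C$ on the minimal resolution $\widetilde{V}$.
Then $K_{\widetilde{V}}\cdot\widetilde{C}\leqslant K_V\cdot C<-1$, so $\widetilde{C}^2\geqslant0$ by
adjunction. But $\widetilde{C}^2\leqslant C^2$, and this inequality is strict if $C$ contains a singular
point of $V$. Therefore $C$ is a smooth rational curve in the smooth locus of $V$, with $C^2=0$ and
$K_V\cdot C=-2$. Hence the contraction of the ray is a $\PP^1$-bundle, and $V$ is
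$\PP^1\times\PP^1$ or $\mathbb{F}_1$. The first surface is covered by (2), and the second one is not
K-polystable.
\end{proof}

\section{Proof of Theorem~\ref{theorem:toric}}
\label{section:toric}

If we replace $(V,R)$ by $(V\times\PP^j,R\times\PP^j)$, then $B$ and $X$ are replaced by $B\times\PP^j$
and $X\times\PP^j$. So, by Theorem~\ref{theorem:standard}(2), it is enough to treat $n=5$.

Let $N$ be a positive integer. Let $\phi_0,\phi_1,\phi_2\colon\RR\to\RR$ be the functions that vanish at
$0$, are linear on each of the two half-lines, and take the following values:
\begin{center}
\renewcommand\arraystretch{1.5}
\begin{tabular}{|c||c|c|c|}
\hline
$y$ & $\phi_0(y)$ & $\phi_1(y)$ & $\phi_2(y)$\\
\hline\hline
$50/N$ & $1$ & $11/50$ & $3/10$\\
\hline
$-49/N$ & $1$ & $1003/2401$ & $0$\\
\hline
\end{tabular}
\end{center}
Each $\phi_i$ is the maximum of two distinct linear functions. We choose $N$ such that all their slopes
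are integers. For $t\in[0,1]$, let $P_t\subset\RR^4$ be the set of points $(y,x_0,x_1,x_2)$ with
\begin{equation}
\label{equation:polytope}
|x_0|\leqslant 1-\phi_0(y),\qquad
|x_1|\leqslant 1-\frac t2-\phi_1(y),\qquad
|x_2|\leqslant 1-\frac t2-\phi_2(y).
\end{equation}
The first condition amounts to four inequalities $\langle\,\cdot\,,u\rangle\geqslant-1$, and the other two
amount to eight inequalities $\langle\,\cdot\,,u\rangle\geqslant-1+\frac t2$. Each of the twelve vectors
$u$ is integral and has a coordinate $\pm1$, so it is primitive.

The first condition forces $y\in[-\frac{49}{N},\frac{50}{N}]$. On this interval, $\phi_1<\frac12$ and
$\phi_2<\frac12$. It follows that, for every $t\in[0,1]$, all twelve inequalities define facets of $P_t$.
There are eight vertices with $y=0$ and four over each endpoint of the interval, and the incidences between
vertices and facets do not depend on $t$. So all $P_t$ have the same normal fan. Let $V$ be the toric
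fourfold given by this fan and the lattice $\mathbb{Z}^4$. Then $P_0$ is the polytope of $-K_V$, so $V$ is
a klt Fano variety.

We have $P_0=P_t+t\,\square$, where $\square=\{(0,0)\}\times[-\frac12,\frac12]^2$. Hence the projection to
the last two coordinates defines a toric morphism $V\to\PP^1\times\PP^1$. Let $L$ be the pullback of
$\OO(1,1)$, and let $R\in|2L|$ be the pullback of the toric boundary. Then $R$ is the reduced sum of the
eight invariant divisors given by the last two conditions in \eqref{equation:polytope}. Thus $P_t$ is the
polytope of $-K_V-\frac t2R$. In particular, $-(K_V+L)$ is ample.

\begin{lemma}
\label{lemma:barycenter}
The barycenter of $P_t$ is $(\overline{y}_t,0,0,0)$, where
$$
\overline{y}_t=-\frac{33\,t(1-t)}{N^2\,\mathrm{Vol}(P_t)}
$$
and $\mathrm{Vol}$ is the Euclidean volume.
\end{lemma}

\begin{proof}
The last three coordinates vanish by symmetry. Set $s=2-t$. The slice of $P_t$ at height $y$ has volume
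$2(1-\phi_0(y))(s-2\phi_1(y))(s-2\phi_2(y))$. Substitute $y=\frac{50}{N}u$ for $y\geqslant0$ and
$y=-\frac{49}{N}u$ for $y\leqslant0$, and use the identity
$$
6\int_0^1u(1-u)(s-au)(s-bu)\,du=s^2-\frac{a+b}{2}\,s+\frac{3ab}{10}.
$$
This gives
\begin{align*}
3N^2\int_{P_t}y
&=50^2\Big(s^2-\frac{13}{25}s+\frac{99}{1250}\Big)-49^2\Big(s^2-\frac{1003}{2401}s\Big)\\
&=99s^2-297s+198=99(s-1)(s-2)=-99\,t(1-t).\qedhere
\end{align*}
\end{proof}

So $P_0$ and $P_1$ have their barycenters at the origin. By Theorem~\ref{theorem:toric-facts}, both $V$ and
$(V,\frac12R)$ are K-polystable, and hence so is $B$.

On the other hand, let $F$ be the invariant divisor with ray generator $(-\frac{N}{50},1,0,0)$.
It is not a component of $R$. By Theorem~\ref{theorem:toric-facts} and Lemma~\ref{lemma:barycenter},
$$
\beta_t(\ord_F)=\frac{N}{50}\,\overline{y}_t<0\qquad\text{for } 0<t<1.
$$
Thus $X$ is not K-semistable by Theorem~\ref{theorem:criterion}. Theorem~\ref{theorem:toric} is proved.

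\section{Proof of Theorem~\ref{theorem:smooth}}
\label{section:smooth}

As in Section~\ref{section:toric}, it is enough to treat $n=14$. We use a $\PP^1$-bundle of the type studied
by Koiso and Sakane \cite{KS}. Its base has four factors, which balance each other in pairs at $t=0$, and in
different pairs at $t=1$.

Let $Q\subset\PP^4$ be a smooth quadric threefold. Set
$$
Z=\PP^3\times\PP^3\times Q\times Q,\qquad M=\OO_Z(1,-1,-1,1),\qquad L_Z=\OO_Z(2,1,1,0).
$$
Let $y_0,\ldots,y_3$ be coordinates on the second factor, and let $f_0,\ldots,f_3$ be general sections of
$\OO(4,2)$ on the product of the first and the third factors. Set
$$
R_Z=\big\{y_0^2f_0+y_1^2f_1+y_2^2f_2+y_3^2f_3=0\big\}\in|2L_Z|.
$$
This is a general member of a base point free linear system, so it is smooth.

Set $N_t=-K_Z-tL_Z$. The class $N_t+xM$ has multidegree
$$
(4-2t+x,\ 4-t-x,\ 3-t-x,\ 3+x),
$$
so it is ample for $t\in[0,1]$ and $x\in[-1,1]$. Its volume is a constant multiple of $p_t(x)^3$, where
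$$
p_t(x)=(4-2t+x)(4-t-x)(3-t-x)(3+x).
$$
Let $\nu_t$ be the probability measure on $[-1,1]$ proportional to $p_t(x)^3dx$. Expanding, we find
$$
p_t(x)-p_t(-x)=-2t(1-t)(7-2t)\,x.
$$
Therefore
\begin{equation}
\label{equation:moments}
\int x\,d\nu_0=\int x\,d\nu_1=0,\qquad\text{and}\qquad\int x\,d\nu_t<0\ \text{ for } 0<t<1.
\end{equation}

Let $V=\PP(\OO_Z\oplus M)$, and let $L$ and $R$ be the pullbacks of $L_Z$ and $R_Z$. Then $V$ is the variety
$W$ of Section~\ref{section:criteria} for $L_1=-M$, $L_2=M$ and $f=1$. Apply Lemma~\ref{lemma:beta} with
$\Delta=\frac t2R_Z$. It shows that $-K_V$ and $-(K_V+L)$ are ample. So $V$, $B$ and $X$ are smooth Fano
varieties, and $\dim X=14$. Moreover, if $w$ is a $\Gamma$-invariant divisorial valuation on $V$ with
restriction $v$ to $Z$, then $b_2=-b_1$, and the lemma gives
\begin{equation}
\label{equation:beta-bundle}
\beta_t(w)=A_{Z,\frac t2R_Z}(v)-\int_{-1}^1S(N_t+xM;v)\,d\nu_t-b_1\int_{-1}^1x\,d\nu_t
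\end{equation}
for rational $t\in[0,1]$, and hence for all $t\in[0,1]$.

\begin{lemma}
The variety $X$ is not K-semistable, and $V$ is K-polystable.
\end{lemma}

\begin{proof}
Take $v$ trivial and $b_1=-1$, so that $w$ is the order of vanishing along a section of $V\to Z$.
Then $\beta_t(w)<0$ for $0<t<1$ by \eqref{equation:moments} and \eqref{equation:beta-bundle}.
So $X$ is not K-semistable by Theorem~\ref{theorem:criterion}.

The group $\Gamma\times\mathrm{SL}_4^2\times\mathrm{SO}_5^2$ acts on $V$, and it acts transitively on $Z$.
If $w$ is invariant under this group, then $v$ is trivial. So $w$ is of product type, being induced by
$\Gamma$, and $\beta_0(w)=0$ by \eqref{equation:moments}. Hence $V$ is K-polystable by
Theorem~\ref{theorem:valuative}.
\end{proof}

Let $H=\mumu_2^4\times\mathrm{SO}_5$, where $\mumu_2^4$ changes the signs of $y_0,\ldots,y_3$, and
$\mathrm{SO}_5$ acts on the last factor of $Z$. This group preserves $R_Z$, and $M$ is $H$-linearized.

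\begin{lemma}
\label{lemma:base}
One has $A_{Z,\frac12R_Z}(v)>S(N_1;v)$ for every $H$-invariant divisorial valuation $v$ on $Z$.
\end{lemma}

\begin{proof}
The quotient by $\mumu_2^4$ is the map $\sigma\colon Z\to Z$ that squares the coordinates $y_i$.
We have $K_Z+\frac12R_Z=\sigma^*(K_Z+\overline{\Delta})$, where
$$
\overline{\Delta}=\frac12\big\{y_0y_1y_2y_3=0\big\}+\frac12\big\{y_0f_0+y_1f_1+y_2f_2+y_3f_3=0\big\}.
$$
Here $(Z,\overline{\Delta})=(Z',\Delta')\times Q$ for a divisor $\Delta'$ on $Z'=\PP^3\times\PP^3\times Q$.

We claim that $(Z',\Delta')$ is K-stable. By Theorem~\ref{theorem:standard}(3), it is enough to check this
for one choice of the sections $f_i$. Take $f_0=\cdots=f_3=gh$, where $g$ defines a smooth quartic surface in
$\PP^3$, and $h$ defines a smooth quadric section of $Q$. Then $(Z',\Delta')$ is the product of the pairs
$$
\Big(\PP^3,\tfrac12\{g=0\}\Big),\quad
\Big(\PP^3,\tfrac12\{y_0y_1y_2y_3(y_0+y_1+y_2+y_3)=0\}\Big),\quad
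\Big(Q,\tfrac12\{h=0\}\Big).
$$
These are crepant Galois quotients of a smooth quartic double solid, of the Fermat quadric threefold, and of
a smooth intersection of two quadrics in $\PP^5$. All three threefolds are K-polystable \cite{Book}, so the
three pairs are K-polystable. Their automorphism groups are finite, so they are K-stable. The claim follows
from Theorem~\ref{theorem:standard}(2).

Thus $(Z,\overline{\Delta})$ is K-polystable, and the identity component of its automorphism group is
$\mathrm{SO}_5$. The center of a valuation of product type has the form $Z'\times C$ with $C\subsetneq Q$, so
such a valuation is not $\mathrm{SO}_5$-invariant. Hence the restriction $\overline{v}$ of $v$ under $\sigma$
satisfies $\beta_{Z,\overline{\Delta}}(\overline{v})>0$.

It remains to see that $\beta_{Z,\frac12R_Z}(v)=\beta_{Z,\overline{\Delta}}(\overline{v})$. We may assume
that $v=\ord_E$, where $E$ is an invariant divisor on a $\mumu_2^4$-equivariant resolution. Let
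$\overline{E}$ be its image in the quotient, and let $e$ be the ramification index. Then
$\overline{v}=e\cdot\ord_{\overline{E}}$, and the log discrepancies of $v$ and $\overline{v}$ agree because
$\sigma$ is crepant. The pullback of $\overline{E}$ is $eE$, and pullback multiplies all volumes by
$\deg\sigma$. So the $S$-invariants agree as well.
\end{proof}

\begin{lemma}
The pair $(V,\frac12R)$ is K-polystable.
\end{lemma}

\begin{proof}
Let $w$ be a $(\Gamma\times H)$-invariant divisorial valuation on $V$. If $v$ is trivial, then $w$ is of
product type for $(V,R)$, and $\beta_1(w)=0$ by \eqref{equation:moments}. Suppose that $v$ is not trivial.
Since $\nu_1$ has mean zero, Lemma~\ref{lemma:concave} and Jensen's inequality give
$$
\int_{-1}^1S(N_1+xM;v)\,d\nu_1\leqslant S(N_1;v).
$$
So $\beta_1(w)\geqslant A_{Z,\frac12R_Z}(v)-S(N_1;v)>0$ by \eqref{equation:beta-bundle} and
Lemma~\ref{lemma:base}. Now apply Theorem~\ref{theorem:valuative}.
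\end{proof}

Hence $B$ is K-polystable, and Theorem~\ref{theorem:smooth} is proved.

\section{Proof of Theorem~\ref{theorem:ample}}
\label{section:ample}

Take an integer $k\geqslant 11$, and let
$$
V=\PP\big(\OO(5,0)^{\oplus2}\oplus\OO(0,5)^{\oplus2}\big)\longrightarrow\PP^k\times\PP^k.
$$
This is a smooth toric variety of dimension $2k+3$. Its nef cone is generated by the tautological class $\xi$
and the two hyperplane classes $H_1$ and $H_2$. Its Cox coordinates form four blocks of sizes $2$, $2$,
$k+1$, $k+1$, whose classes are $\xi-5H_1$, $\xi-5H_2$, $H_1$, $H_2$, respectively.
Set $c=\lfloor\frac{k+1}{2}\rfloor-5$, and define $L=D_0-D_1$ by
$$
D_0=-K_V=4\xi+(k-9)(H_1+H_2),\qquad D_1=\xi+H_1+cH_2.
$$
Then $D_0$, $D_1$ and $L$ are ample, hence very ample, and $\frac12D_0-D_1$ is nef.

Write $D_t=d\xi+h_1H_1+h_2H_2$, where
$$
d=4-3t,\qquad h_1=(1-t)(k-9)+t,\qquad h_2=(1-t)(k-9)+ct.
$$
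The polytope of $D_t$ is the set of non-negative real exponent vectors of class $D_t$ in the Cox coordinates.
If $x$ is the sum of the exponents in the first block, then the sums in the four blocks are
$$
x,\qquad d-x,\qquad h_1+5x,\qquad h_2+5(d-x).
$$
The slices with fixed $x$ are products of four simplices. So, for the uniform measure on the polytope, $x$
has density proportional to
\begin{equation}
\label{equation:density}
x(d-x)(h_1+5x)^k\big(h_2+5(d-x)\big)^k,\qquad x\in[0,d].
\end{equation}
By Theorem~\ref{theorem:toric-facts}, if $F$ is an invariant prime divisor, then $S(D_t;\ord_F)$ is the mean
of the corresponding exponent. By symmetry, this is the mean sum in its block divided by the size of the
block.

\begin{lemma}
\label{lemma:ends}
The variety $V$ is K-polystable. If $R\in|2L|$ is smooth, then $B$ is K-polystable.
\end{lemma}

\begin{proof}
For $t=0$, the density \eqref{equation:density} is symmetric about $x=2$. So the mean sums are $2$, $2$,
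$k+1$, $k+1$, and $S(D_0;\ord_F)=1$ for every invariant prime divisor $F$. Thus the anticanonical polytope has
its barycenter at the origin.

For $t=1$, the mean sums are less than $1$, $1$, $6$, $c+5$, respectively. So $S(D_1;\ord_F)<\frac12$ for
every invariant prime divisor $F$. By Theorem~\ref{theorem:toric-facts}, we have $S(D_1;v)<\frac12A_V(v)$ for
every divisorial valuation $v$. Since $R$ is smooth, we also have $v(R)\leqslant A_V(v)$. Hence
$\beta_1(v)>0$, so $(V,\frac12R)$ is K-stable and $B$ is K-polystable.
\end{proof}

\begin{lemma}
\label{lemma:middle}
Let $F$ be an invariant prime divisor from the first block. If $k$ is sufficiently large, then
$\overline{\beta}(\ord_F)<0$ for every $R\in|2L|$.
\end{lemma}

\begin{proof}
Substitute $x=\frac d2+y$, and set
$$
p=h_1+\frac{5d}{2}=(1-t)(k+1)+\frac72t,\qquad q=h_2+\frac{5d}{2}=p+(c-1)t.
$$
Then \eqref{equation:density} becomes
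\begin{equation}
\label{equation:density-y}
(pq)^k\Big(\frac{d^2}{4}-y^2\Big)\Big(1+\frac{5(q-p)y-25y^2}{pq}\Big)^k,\qquad|y|\leqslant\frac d2.
\end{equation}
Let $\overline{y}(t)$ be the mean of $y$. Since $q\geqslant p$, we have $\overline{y}(t)\geqslant0$. Moreover,
$$
\beta_t(\ord_F)\leqslant1-S(D_t;\ord_F)=\frac34t-\frac12\overline{y}(t).
$$
Denote the right hand side by $g_k(t)$. It does not depend on $R$.

Fix $\tau>0$, set $t=\tau/k$, and let $k\to\infty$. Then $d\to4$, $q-p\to\frac\tau2$ and $pq/k^2\to1$.
So the last factor in \eqref{equation:density-y} equals
$$
1+\frac1k\Big(\frac52\tau y-25y^2\Big)+o\Big(\frac1k\Big)
$$
uniformly in $y$. The mean of $y^2$ for the density $4-y^2$ on $[-2,2]$ is $\frac45$. Hence
$k\,\overline{y}(\tau/k)\to2\tau$. We have shown that
\begin{equation}
\label{equation:g}
kg_k(\tau/k)\longrightarrow-\frac\tau4,\qquad kg_k(\tau/k)\leqslant\frac34\tau.
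\end{equation}

Set $\rho_k(\tau)=\vol(D_{\tau/k})/\vol(D_0)$. Up to a factor that depends only on $k$, the volume of $D_t$ is
the integral of \eqref{equation:density-y}. Since $(\frac{p}{k+1})^k\to e^{-\tau}$ and
$(\frac{q}{k+1})^k\to e^{-\tau/2}$, we get $\rho_k(\tau)\to e^{-3\tau/2}$. Furthermore,
$(1-\frac t2)D_0-D_t$ is nef, so
$$
\rho_k(\tau)\leqslant\Big(1-\frac{\tau}{2k}\Big)^{2k+3}\leqslant e^{-\tau}\qquad\text{for } 0\leqslant\tau\leqslant k.
$$
Thus the functions $kg_k(\tau/k)\rho_k(\tau)$, extended by zero for $\tau>k$, are bounded above by the
integrable function $\frac34\tau e^{-\tau}$. By \eqref{equation:g} and Fatou's lemma,
$$
\limsup_{k\to\infty}\ \frac{k^2}{\vol(D_0)}\int_0^1g_k(t)\vol(D_t)\,dt
\leqslant-\int_0^\infty\frac\tau4\,e^{-3\tau/2}\,d\tau=-\frac19.
$$
So the integral on the left is negative for large $k$, as required.
\end{proof}

Lemmas~\ref{lemma:ends} and \ref{lemma:middle} and Theorem~\ref{theorem:criterion} prove
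Theorem~\ref{theorem:ample} for all large even $n=2k+4$.

For odd $n=2k+7$, use $V\times\PP^3$ and $L\boxtimes\OO_{\PP^3}(3)$. The four new invariant divisors have
$S$-invariant $1$ at $t=0$ and $\frac14$ at $t=1$, while the old $S$-invariants do not change. So the proof of
Lemma~\ref{lemma:ends} applies. In the proof of Lemma~\ref{lemma:middle}, the function $\rho_k(\tau)$ is
multiplied by $(1-\frac{3\tau}{4k})^3$. This factor is at most $1$ and tends to $1$, so that proof applies as
well. Theorem~\ref{theorem:ample} is proved.

\end{document}
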